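\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Der}{Der}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Existence of Simple Ore Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finitely generated commutative algebras $A$ have a simple Ore extension, over any field of characteristic zero and infinite transcendence degree, such as $\mathbb{R}$ or $\C$. We show that $A[X;\id_A,\delta]$ is simple for some derivation $\delta$ if and only if $A$ is a regular domain which has a derivation without zeros. Thus the two classical obstructions, found by Seidenberg and Hart, are the only ones. If endomorphisms are allowed, then the only further algebras that occur are truncated polynomial rings over such domains. We also solve the problem for derivations of non-associative algebras which are finite over an affine center of positive dimension. The existence results come from a general theorem: for any finite set of derivations of any affine algebra, a single generic combination has, away from its zeros, only those invariant prime ideals which are common to the whole set. Along the way, we give a simplicity criterion for all Ore extensions of commutative $\Q$-algebras.
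\end{abstract}

\maketitle

\section{Introduction}

The skew polynomial rings of Ore \cite{ore} are among the main sources of simple noetherian rings. Given an associative unital ring $R$, an endomorphism $\sigma$ and a $\sigma$-derivation $\delta$, the \emph{Ore extension} $R[X;\sigma,\delta]$ is the ring of left polynomials over $R$ in which $Xa=\sigma(a)X+\delta(a)$, for $a\in R$. When $\sigma=\id_R$, it is called a \emph{differential polynomial ring}, and its product is
\[
aX^m\cdot bX^n=\sum_{i=0}^m\binom{m}{i}a\delta^{m-i}(b)X^{i+n}.
\]
Nystedt, \"Oinert and Richter \cite{NOR} use the same formula when $R$ is non-associative, that is, unital but not necessarily associative.

The ring $R$ is called \emph{$\delta$-simple} if it has no ideal $I$ with $\delta(I)\subseteq I$ other than $\{0\}$ and $R$. Simplicity of differential polynomial rings has been reduced to this property, in increasing generality, by Amitsur \cite{amitsur}, Jordan \cite{jordan}, \"Oinert, Richter and Silvestrov \cite{ORS}, and in \cite{NOR}. We need the following part of these results.

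\begin{thm}[Jordan \cite{jordan}; Nystedt, \"Oinert and Richter \cite{NOR}]\label{criterion}
Let $\delta$ be a derivation of a non-associative $\Q$-algebra $R$, and put $D=R[X;\id_R,\delta]$. If $D$ is simple, then $R$ is $\delta$-simple. If $R$ is $\delta$-simple and $\delta$ is not of the form $r\mapsto cr-rc$, then $D$ is simple. In particular, for commutative and associative $R$, the ring $D$ is simple if and only if $R$ is $\delta$-simple and $\delta\neq0$.
\end{thm}

This leaves open for which rings the hypothesis can be met. Let $k$ be a field of characteristic zero. By an \emph{affine} $k$-algebra we mean a finitely generated commutative and associative one. Consider the following conditions on an affine $k$-algebra $A$:
\begin{itemize}
\item[(V1)] $A$ is a regular domain;
\item[(V2)] there is $\partial\in\Der_k(A)$ such that $\partial(A)$ generates the unit ideal.
\end{itemize}
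Condition (V2) says that $\operatorname{Spec}A$ carries a vector field without zeros or, equivalently, that $\Omega_{A/k}$ has a free direct summand of rank one.

\begin{thm}[Seidenberg \cite{seidenberg}, Hart \cite{hart}]\label{necessary}
If an affine $k$-algebra $A$ is $\delta$-simple for some non-zero $\delta\in\Der_k(A)$, then {\rm(V1)} and {\rm(V2)} hold.
\end{thm}

Here (V1) is Seidenberg's theorem, while (V2) holds because $\delta(A)$ generates a $\delta$-invariant ideal. Hart showed that the local rings of a regular affine domain are $\delta$-simple for suitable $\delta$, but that the coordinate ring of the $2$-sphere over $\Q$ is not. Simple derivations have since been constructed on polynomial rings and on other special algebras, see e.g. \cite{shamsuddin}, \cite{archer} and \cite{lequain}.

The closest general results known to us are the following two. Coutinho and Pereira \cite{CP}, extending a theorem of Jouanolou \cite{jouanolou}, have shown that a very general foliation by curves of high degree on a smooth complex projective variety has no invariant proper subvarieties apart from its singular points. Their proof starts from these singular points, so it does not apply to vector fields without zeros. Coutinho and Levcovitz \cite{CL} have shown that every regular affine domain over $\C$ is simple with respect to a set of \emph{two} derivations.

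In this article, we prove the converse of Theorem \ref{necessary}, and we extend it to arbitrary $\sigma$ and to non-associative coefficients.

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero which has infinite transcendence degree over $\Q$. Then the following assertions hold:
\begin{itemize}
\item[(a)] An affine $k$-algebra $A$ has a $k$-derivation $\delta$ such that $A[X;\id_A,\delta]$ is simple if and only if $A$ satisfies {\rm(V1)} and {\rm(V2)};
\item[(b)] An affine $k$-algebra $R$ has a simple Ore extension $R[X;\sigma,\delta]$, with $\sigma$ and $\delta$ $k$-linear, if and only if $R\cong A[Y]/(Y^m)$ for some $m\geq1$ and some affine $A$ which satisfies {\rm(V1)} and {\rm(V2)} and contains a primitive $m$th root of unity;
\item[(c)] Suppose that $k$ is algebraically closed. Let $R$ be a non-associative $k$-algebra whose center $A$ is affine of positive dimension, and which is a finitely generated $A$-module. Then $R$ has a $k$-derivation $\delta$ such that $R[X;\id_R,\delta]$ is simple if and only if $A$ satisfies {\rm(V1)} and {\rm(V2)}, $R$ is projective over $A$, and the algebras $R/\m R$, for maximal ideals $\m$ of $A$, are simple and mutually isomorphic.
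\end{itemize}
\end{thm}

The hypothesis on $k$ is used only to choose generic coefficients. We have not been able to remove it, so the case of number fields remains open.

The main step is the next result, in which $A$ may be singular and the derivations are arbitrary. For $n\geq1$, put
\begin{equation}\label{constants}
M=2n^2+n,\qquad N=(2n+2)(M+1).
\end{equation}

\begin{thm}\label{generic}
Let $k_0\subseteq k$ be fields of characteristic zero. Let $A_0$ be an affine $k_0$-algebra of Krull dimension at most $n$, with generators $z=(z_1,\ldots,z_g)$, and let $\partial,e_1,\ldots,e_s\in\Der_{k_0}(A_0)$. Let $u_1,\ldots,u_s\in k[Z_1,\ldots,Z_g]$ be polynomials of degree $N+1$ all of whose coefficients, taken together, are algebraically independent over $k_0$. On $A=A_0\otimes_{k_0}k$, put
\[
\delta=\partial+u_1(z)e_1+\cdots+u_s(z)e_s .
\]
Then every $\delta$-invariant prime ideal of $A$ either contains $\delta(A)$ or is invariant under each of $\partial,e_1,\ldots,e_s$.
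\end{thm}

The difficulty is that there is no a priori bound on the degree of an invariant subvariety. We avoid the need for one as follows. A point depends on at most $n$ parameters, so an invariant subvariety through it persists on a set of coefficients of codimension at most $n$. Passing to leading forms at that point turns $\delta$ into an explicit derivation on a free nilpotent group, and we show that this derivation is simple outside a set of codimension greater than $n$. The explicit derivations are modelled on those of Shamsuddin \cite{shamsuddin}. Approximation of vector fields by free nilpotent Lie algebras is an idea of Rothschild and Stein \cite{RS}, and the first step of our proof resembles Sussmann's argument for generic inputs in control theory \cite{sussmann}.

For Theorem \ref{main}(b), we also need a criterion which allows $\sigma\neq\id_R$.

\begin{thm}\label{skew}
Let $R$ be a commutative and associative $\Q$-algebra. An Ore extension $R[X;\sigma,\delta]$ is simple if and only if
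{\rm(i)} $R$ is $\delta$-simple,
{\rm(ii)} $\sigma(a)-a$ is nilpotent for every $a\in R$, and
{\rm(iii)} $R$ is not a finitely generated module over $\ker(\delta)$.
\end{thm}

For $\sigma=\id_R$, this is due to Goodearl and Warfield \cite{GW}. It is shown in \cite{ORS} that simplicity forces $\sigma=\id_R$ when $R$ is a commutative domain. For noetherian commutative $R$ and bijective $\sigma$, the prime ideals of $R[X;\sigma,\delta]$ were analysed by Goodearl \cite{goodearl}, in whose work roots of unity already play a special role.

The article is organized as follows.

In Section \ref{secprelim}, we recall three standard facts.

In Section \ref{secmodel}, we construct simple derivations on free nilpotent groups (see Proposition \ref{model}).

In Section \ref{secideals}, we prove Theorem \ref{generic} and Theorem \ref{main}(a).

In Section \ref{seccomm}, we prove Theorem \ref{skew} and Theorem \ref{main}(b).

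In Section \ref{secnonassoc}, we prove Theorem \ref{main}(c), and in Section \ref{secexamples} we give examples.

\section{Preliminaries from Commutative Algebra}\label{secprelim}

In this section, we record some well known facts in the form in which they will be used. All fields have characteristic zero, and $\N=\{0,1,2,\ldots\}$.

\begin{prop}\label{taylor}
Let $\delta$ be a derivation of a commutative $\Q$-algebra $A$. Every proper $\delta$-invariant ideal lies in a $\delta$-invariant prime ideal. In particular, if $A$ is $\delta$-simple, then $A$ is a domain.
\end{prop}

\begin{proof}
For a prime ideal $\p$, the \emph{Taylor map} $a\mapsto\sum_i\overline{\delta^i(a)}\,t^i/i!$ is a ring homomorphism $A\to(A/\p)[[t]]$. Its kernel is prime, and it is the largest $\delta$-invariant ideal contained in $\p$.
\end{proof}

\begin{prop}\label{regular}
If $A$ is a regular affine domain over $k$, then no non-zero prime ideal of $A$ is invariant under all of $\Der_k(A)$.
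\end{prop}

\begin{proof}
Let $P\neq\{0\}$ be prime and take $f\in P$ with $f\notin P^2A_P$. The residue field $k(P)$ is separable over $k$, so $df$ is non-zero in $\Omega_{A/k}\otimes k(P)$. Since $\Omega_{A/k}$ is projective, there is a derivation $e$ with $e(f)\notin P$.
\end{proof}

Let $F$ be an algebraically closed field and let $U$ be an affine space over $F$. We say that a closed set $Z\subseteq U$ has \emph{codimension greater than $n$} if it is empty or $\dim Z<\dim U-n$.

\begin{prop}\label{leading}
Give the coordinates of $U$ positive integer weights. Let $\mathfrak a$ be an ideal of $F[U]$, and let $\mathfrak a_0$ be generated by the parts of highest weight of some elements of $\mathfrak a$. If the zero set of $\mathfrak a_0$ has codimension greater than $n$, then so has the zero set of $\mathfrak a$.
\end{prop}

\begin{proof}
For the filtration by weight, the associated graded ring of $F[U]/\mathfrak a$ is a quotient of $F[U]/\mathfrak a_0$. The Krull dimension of either ring is the growth degree of its filtration.
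\end{proof}

\section{Simple Derivations on Nilpotent Groups}\label{secmodel}

In this section, we construct the derivations to which the general case will be degenerated. Throughout, $F$ is an algebraically closed field, $1\leq r\leq n$, and $M,N$ are given by \eqref{constants}.

Let $U$ be the vector space of all tuples $\mu=(a_2,b_2,\ldots,a_r,b_r)$ of polynomials in $F[t]$ of degree at most $N$ with $b_i(0)=0$. Sums over $a_i$ and $b_i$ always run over $2\leq i\leq r$.

\begin{defn}
We call $\mu\in U$ \emph{admissible} if the following two conditions hold:
\begin{itemize}
\item[(A1)] every non-trivial $F$-linear combination of $a_2,\ldots,a_r$ has degree at least $N-2n$;
\item[(A2)] if $c+\sum_i(v_ia_i+w_ib_i)=0$, where $c,v_i,w_i\in F[t]$ have degree at most $M$, then all $v_i$ and $w_i$ are zero.
\end{itemize}
\end{defn}

\begin{prop}\label{codim}
The non-admissible tuples form a closed subset of $U$ of codimension greater than $n$.
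\end{prop}

\begin{proof}
For $r=1$, the set is empty. Let $r\geq2$. For each point of $\mathbb P^{r-2}$, the failure of (A1) for the corresponding combination amounts to $2n+1$ independent linear conditions on $\mu$. So (A1) fails on a closed set of codimension at least $2n+1-(r-2)>n$.

For a fixed non-zero tuple $(v_i,w_i)$, the requirement $\deg\sum_i(v_ia_i+w_ib_i)\leq M$ imposes at least $N-M$ independent linear conditions, as is seen by varying one $a_i$ or $b_i$ with a non-zero coefficient. These tuples form a projective space of dimension less than $2n(M+1)$. So (A2) fails on a closed set of codimension at least $N-M-2n(M+1)=M+2>n$.
\end{proof}

Let $\n=\n_1\oplus\cdots\oplus\n_n$ be the free nilpotent Lie algebra of class $n$ over $F$ on generators $\xi_1,\ldots,\xi_r$ of degree one, and put $\n'=[\n,\n]$. Let $H$ be the graded dual of the enveloping algebra $\mathcal U(\n)$, that is, the coordinate ring of the unipotent group with Lie algebra $\n$. By the Poincar\'e--Birkhoff--Witt theorem, $H$ is a polynomial ring in finitely many homogeneous variables of positive degree. Those of degree one are chosen to be the basis $t=y_1,y_2,\ldots,y_r$ dual to $\xi_1,\ldots,\xi_r$. Let $\varepsilon:H\to F$ be the projection onto degree zero.

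The formulas $(\xi f)(u)=f(u\xi)$ and $(f\xi)(u)=f(\xi u)$ define a left and a right action of $\n$ on $H$ by derivations. These actions commute, and $\n_j$ lowers degrees by $j$. Since $\mathcal U(\n)/\n'\mathcal U(\n)$ is the symmetric algebra of $\n/\n'$, we have
\[
\{f\in H\mid f\n'=\{0\}\}=B:=F[t,y_2,\ldots,y_r],
\]
and $\xi_i$ acts on $B$ from the left as $\partial/\partial y_i$. For $\mu\in U$, define a derivation of $H$ by
\[
\theta_\mu=\xi_1+\sum_i\big(a_i(t)y_i+b_i(t)\big)\xi_i .
\]

\begin{prop}\label{model}
If $\mu$ is admissible, then $H$ is $\theta_\mu$-simple.
\end{prop}

\begin{proof}
Put $\theta=\theta_\mu$. Write elements of $B$ as $f=\sum_\alpha f_\alpha y^\alpha$, with $f_\alpha\in F[t]$ and $y^\alpha=y_2^{\alpha_2}\cdots y_r^{\alpha_r}$. Put $\alpha\cdot a=\sum_i\alpha_ia_i$, and let $\epsilon_i$ denote the unit multi-indices. Then
\begin{equation}\label{coeff}
(\theta f)_\alpha=f_\alpha'+(\alpha\cdot a)f_\alpha+\sum_i(\alpha_i+1)b_if_{\alpha+\epsilon_i}.
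\end{equation}

First we show that $B$ is $\theta$-simple. Let $I$ be a non-zero invariant ideal. Fix a monomial order on the $y^\alpha$ which refines total degree, and let $y^\alpha$ be the least leading monomial occurring in $I$. The corresponding leading coefficients, together with $0$, form an ideal of $F[t]$. By \eqref{coeff}, this ideal is closed under differentiation. So there is $f\in I$ with leading term $y^\alpha$, and minimality gives $\theta f=(\alpha\cdot a)f$.

If $|\gamma|=|\alpha|$ and $\gamma\neq\alpha$, then $f_\gamma'+((\gamma-\alpha)\cdot a)f_\gamma=0$, so $f_\gamma=0$ by (A1). Suppose that $\alpha_i>0$ for some $i$, and put $\beta=\alpha-\epsilon_i$. Comparing coefficients of $y^\beta$, we get
\[
f_\beta'-a_if_\beta+\alpha_ib_i=0 .
\]
By (A1), $\deg f_\beta\leq2n$, and then the equation contradicts (A2). Hence $\alpha=0$ and $1\in I$. Since a non-zero constant of $\theta$ generates an invariant ideal, it also follows that $B\cap\ker\theta=F$.

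Next we show that $\ker\theta=F$ on all of $H$. Suppose not, and take $f\in\ker\theta\setminus B$ of least degree. The right action of $\n'$ commutes with $\theta$ and lowers degrees, so $f\n'\subseteq B\cap\ker\theta=F$. This has two consequences. The elements $q_i=\xi_if$ are killed by $\n'$, so they lie in $B$. Also, the homogeneous components of $f$ of degree greater than $n$ are killed by $\n'$, so their sum $g$ lies in $B$. Therefore
\[
q_i=\partial g/\partial y_i+p_i\qquad(1\leq i\leq r),
\]
where $p_i\in B$ has total degree less than $n$. The equation $\theta f=0$ becomes
\[
\theta g=-p_1-\sum_i(a_iy_i+b_i)p_i .
\]
The right-hand side has degree at most $n$ in $y_2,\ldots,y_r$ and degree at most $N+n$ in $t$. For $\alpha\neq0$, (A1) gives $\deg(g_\alpha'+(\alpha\cdot a)g_\alpha)\geq\deg g_\alpha+N-2n$. By \eqref{coeff} and descending induction on $|\alpha|$, we get $g_\alpha=0$ for $|\alpha|>n$, and
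\[
\deg g_\alpha\leq n+2n(n+1-|\alpha|)\leq M\qquad(1\leq|\alpha|\leq n).
\]
Thus $\deg (q_i)_\alpha\leq M$ whenever $i\geq2$ or $\alpha\neq0$. For $\alpha\neq0$, the coefficient of $y^\alpha$ in $\theta f=0$ reads
\[
(q_1)_\alpha+\sum_i\big((q_i)_{\alpha-\epsilon_i}a_i+(q_i)_\alpha b_i\big)=0,
\]
where terms with a negative index are zero. By (A2), $q_i=0$ for all $i\geq2$, and then $q_1=\theta f=0$. So $f$ is killed by all $\xi_i$, which means that $f\in F$. This is a contradiction.

Finally, adjoin the remaining variables of $H$ to $B$ one at a time, in order of increasing degree. Each step has the form $C\subseteq C[z]$, where $\theta(C)\subseteq C$ and $\theta z\in C$, because the $\xi_i$ lower degrees. Suppose that $C$ is $\theta$-simple and let $I$ be a non-zero invariant ideal of $C[z]$. The leading coefficients of the elements of least degree in $I$, together with $0$, form an invariant ideal of $C$. So one of these elements, say $f$, is monic. Then $\theta f\in I$ has smaller degree in $z$, so $\theta f=0$ and hence $f=1$. By induction, $H$ is $\theta$-simple.
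\end{proof}

\section{Invariant Ideals}\label{secideals}

In this section, we prove Theorem \ref{generic} and deduce Theorem \ref{main}(a). We begin with a local statement, in the notation of Section \ref{secmodel}.

Let $C$ be a commutative $F$-algebra and let $x:C\to F$ be an $F$-algebra homomorphism. We write $f(x)$ for the image of $f$. Suppose that $d_1,\ldots,d_r\in\Der_F(C)$ and $t=y_1,y_2,\ldots,y_r\in\ker x$ satisfy the following conditions:
\begin{itemize}
\item[(L1)] the matrix $\big((d_iy_j)(x)\big)$ is the identity matrix;
\item[(L2)] every iterated commutator of length $n+1$ in $d_1,\ldots,d_r$ is a $C$-linear combination of iterated commutators of length at most $n$.
\end{itemize}
Let $J_j$ be the set of all $f\in C$ such that $(wf)(x)=0$ for every word $w$ in $d_1,\ldots,d_r$ of length less than $j$, the empty word included. Thus $J_j=C$ for $j\leq0$. Put $J_\infty=\bigcap_jJ_j$. For $\mu\in U$, put
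\[
\delta_\mu=d_1+\sum_i\big(a_i(t)y_i+b_i(t)\big)d_i .
\]

\begin{prop}\label{local}
Let $W$ be a finite-dimensional subspace of $C$ with $W\cap J_\infty=\{0\}$. Let $Z$ be the set of all $\mu\in U$ for which some non-zero $f\in W$ satisfies $(\delta_\mu^hf)(x)=0$ for all $h\in\N$. Then $Z$ is closed and has codimension greater than $n$.
\end{prop}

\begin{proof}
We have $d_iJ_j\subseteq J_{j-1}$ and, by the Leibniz rule, $J_iJ_j\subseteq J_{i+j}$. So $G=\bigoplus_{j\geq0}J_j/J_{j+1}$ is a graded algebra with $G_0=F$, and the $d_i$ induce derivations of $G$ of degree $-1$. By (L2), a commutator of length $n+1$ maps $J_j$ into $J_{j-n}$, so it induces zero on $G$. Hence $\n$ acts on $G$, with $\xi_i$ acting through $d_i$.

Define $\iota:G\to H$ by letting $\iota(g)(u)$ be the degree zero component of $ug$. This is a homomorphism of graded algebras which commutes with the left action of $\n$. It is injective by the definition of the $J_j$. By (L1), it maps the class of $y_i$ in $G_1$ to the variable $y_i$.

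Choose a basis $f_1,\ldots,f_l$ of $W$ adapted to the filtration. That is, $f_\nu\in J_{j_\nu}$, and the classes $\bar f_\nu\in G_{j_\nu}$ are linearly independent. Consider the two matrices
\[
\Phi(\mu)=\big((\delta_\mu^hf_\nu)(x)\big)_{h\in\N,\,1\leq\nu\leq l},\qquad
\Phi_0(\mu)=\big(\varepsilon(\theta_\mu^h\,\iota(\bar f_\nu))\big)_{h\in\N,\,1\leq\nu\leq l}.
\]
Their entries are polynomials in $\mu$, and $Z$ is the zero set of the $l\times l$ minors of $\Phi$.

Give the coefficient of $t^j$ in $a_i$ the weight $j+1$, and the coefficient of $t^j$ in $b_i$ the weight $j$. These weights are positive, since $b_i(0)=0$. In $\delta_\mu$, a coordinate of weight $w$ multiplies an operator which maps each $J_j$ into $J_{j+w-1}$. Therefore, in $\delta_\mu^hf_\nu$, a monomial in $\mu$ of weight $w$ has its coefficient in $J_{j_\nu+w-h}$. This coefficient vanishes at $x$ if $w>h-j_\nu$, and for $w=h-j_\nu$ its value can be computed in $G$. So the $(h,\nu)$ entry of $\Phi$ has weight at most $h-j_\nu$, and its part of weight $h-j_\nu$ is the $(h,\nu)$ entry of $\Phi_0$. It follows that each non-zero minor of $\Phi_0$ is the part of highest weight of the corresponding minor of $\Phi$.

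If $\mu$ is admissible, then $\{f\in H\mid\varepsilon(\theta_\mu^hf)=0\text{ for all }h\}$ is a proper $\theta_\mu$-invariant ideal. It is zero by Proposition \ref{model}, so $\Phi_0(\mu)$ has rank $l$. The claim now follows from Propositions \ref{codim} and \ref{leading}.
\end{proof}

\subsection*{Proof of Theorem \ref{generic}}

Let $P$ be a $\delta$-invariant prime ideal with $\delta(A)\not\subseteq P$. It is enough to show that $e_j(P)\subseteq P$ for all $j$, since $\partial(P)\subseteq P$ then follows.

Let $F$ be an algebraic closure of the field of fractions of $A/P$. The map $A\to F$ extends to an $F$-algebra homomorphism $x:A_0\otimes_{k_0}F\to F$. We extend all derivations $F$-linearly. Then $(\delta^hf)(x)=0$ for all $f\in P$ and $h\in\N$, and $(\delta z_i)(x)\neq0$ for some $i$.

Let $V$ be the space of $s$-tuples of polynomials in $F[Z_1,\ldots,Z_g]$ of degree at most $N+1$. For $v\in V$, put $\delta[v]=\partial+\sum_jv_j(z)e_j$, so that $\delta=\delta[u]$. Let $K$ be the algebraic closure in $F$ of the field generated by $x(A_0)$. Its transcendence degree over $k_0$ is at most $n$. Hence the coordinates of $u$ generate a field of transcendence degree at least $\dim V-n$ over $K$. The smallest closed subset of $V$ which is defined over $K$ and contains $u$ is therefore irreducible of codimension at most $n$. By the affine dimension theorem, we get:
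\begin{itemize}
\item[$(*)$] If $Y\subseteq V$ is a closed set defined over $K$ with $u\in Y$, and $V'\subseteq V$ is an $F$-linear subspace, then $\{\mu\in V'\mid u+\mu\in Y\}$ is non-empty of dimension at least $\dim V'-n$.
\end{itemize}

\subsubsection*{Step 1: reduction to the case $P\cap A_0=\{0\}$}
Take $f\in P\cap A_0$ and put $e=e_j$. We claim that $(ef)(x)=0$. Choose a polynomial $t$ of degree one in $z$ with $t(x)=0$ and $(\delta t)(x)=1$. Apply $(*)$ to
\[
Y=\{v\in V\mid(\delta[v]^hf)(x)=0\text{ for all }h\in\N\}
\]
and to the subspace spanned by $t,t^2,\ldots,t^{n+1}$ in the $j$th place. We obtain a derivation
\[
\eta=(\mu_it^i+\cdots+\mu_{n+1}t^{n+1})e,\qquad i\geq1,\quad\mu_i\neq0,
\]
such that $((\delta+\eta)^{i+1}f)(x)=0$. Put $\m=\ker x$. Then $\eta$ maps the whole ring into $\m^i$ and preserves every power of $\m$, while $\delta(\m^h)\subseteq\m^{h-1}$. So, in the expansion of $(\delta+\eta)^{i+1}$, only the words $\delta^{i+1}$ and $\delta^i\eta$ can contribute at $x$. Hence
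\[
0=(\delta^{i+1}f)(x)+i!\,\mu_i\,(ef)(x)=i!\,\mu_i\,(ef)(x),
\]
which proves the claim.

Thus $P_0=P\cap A_0$ is invariant under every $e_j$, and then also under $\partial$. We may replace $A_0$ by $A_0/P_0$ and $P$ by $P/P_0A$. From now on, $A_0$ is a domain on which $x$ is injective.

\subsubsection*{Step 2: verification of {\rm(L1)} and {\rm(L2)}}
Let $C$ be the localization of $A_0\otimes_{k_0}F$ at $\ker x$. It contains the field of fractions $K_0$ of $A_0$. Let $L_j\subseteq\Der_{k_0}(K_0)$ be the $K_0$-span of the iterated commutators of length at most $j$ in $\partial,e_1,\ldots,e_s$, and put $r=\dim L_1$. Then $1\leq r\leq n$. The chain $L_1\subseteq L_2\subseteq\cdots$ lies in a space of dimension at most $n$, and it is constant from its first repetition on. Hence $L_{n+1}=L_n$.

Since $x$ is injective on $K_0$, the tangent vectors at $x$ given by $\partial,e_1,\ldots,e_s$ span a space of dimension $r$. The vector given by $\delta$ is non-zero. So we can choose $d_2,\ldots,d_r$ among the $e_j$ such that $d_1=\delta,d_2,\ldots,d_r$ give a basis of that space. By Nakayama's lemma, $d_1,\ldots,d_r$ generate the $C$-module $CL_1$. Consequently, their iterated commutators of length at most $j$ generate $CL_j$, and (L2) holds.

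A tangent vector is determined by its values on $z_1,\ldots,z_g$. So there are polynomials $t=y_1,y_2,\ldots,y_r$ of degree one in $z$ which vanish at $x$ and satisfy (L1). Placing $a_i(t)y_i+b_i(t)$ in the position of $d_i$, we identify $U$ with a subspace of $V$, in such a way that $\delta[u+\mu]=\delta_\mu$.

\subsubsection*{Step 3: conclusion}
The words in $d_1,\ldots,d_r$ and the words in $\partial,e_1,\ldots,e_s$ generate the same left $C$-module of operators. Thus the preimage of $J_\infty$ in $A_0\otimes_{k_0}F$ is the set of all $f$ with $(wf)(x)=0$ for all words $w$ in $\partial,e_1,\ldots,e_s$. These linear equations are defined over $K$, so this subspace has a complement which is defined over $K$.

Suppose that some element of $P$ does not map into $J_\infty$. Its component $f$ in the complement is non-zero, and $(\delta^hf)(x)=0$ for all $h$, because elements of $J_\infty$ have this property too. Choose a finite-dimensional subspace $W$ of the complement which is defined over $K$ and contains $f$. Let $Y$ be the set of all $v\in V$ such that some non-zero $f'\in W$ satisfies $(\delta[v]^hf')(x)=0$ for all $h$. This set is given by the vanishing of minors, so it is closed and defined over $K$, and it contains $u$. By $(*)$, the set $\{\mu\in U\mid u+\mu\in Y\}$ is non-empty of codimension at most $n$. This contradicts Proposition \ref{local}.

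Hence $P$ maps into $J_\infty$. In particular, $(e_jf)(x)=0$ for all $f\in P$, which means that $e_j(P)\subseteq P$. \hfill$\qed$

\subsection*{Proof of Theorem \ref{main}(a)}

The ``only if'' statement follows from Theorems \ref{criterion} and \ref{necessary}. Now suppose that (V1) and (V2) hold, and write $\sum_iv_i\partial(w_i)=1$, with $v_i,w_i\in A$. The $A$-linear map
\[
\omega:\Der_k(A)\to A,\qquad\omega(e)=\sum_iv_ie(w_i),
\]
satisfies $\omega(\partial)=1$. Let $e_1,\ldots,e_s$ generate $\ker\omega$, so that $\partial,e_1,\ldots,e_s$ generate $\Der_k(A)$. The algebra $A$ and these derivations are defined over a finitely generated subfield $k_0$ of $k$. By the hypothesis on $k$, we can choose $\delta$ as in Theorem \ref{generic}.

Since $\omega(\delta)=1$, no proper ideal contains $\delta(A)$. So every $\delta$-invariant prime ideal is invariant under all of $\Der_k(A)$, and it is zero by Proposition \ref{regular}. By Proposition \ref{taylor}, $A$ is $\delta$-simple, and Theorem \ref{criterion} shows that $A[X;\id_A,\delta]$ is simple. \hfill$\qed$

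\section{Commutative Coefficients}\label{seccomm}

In this section, we prove Theorem \ref{skew} and Theorem \ref{main}(b). Throughout, $R$ is a commutative and associative $\Q$-algebra and $S=R[X;\sigma,\delta]$ is an Ore extension. We regard $R\cong S/SX$ as a left $S$-module, on which $X$ acts as $\delta$.

Suppose that $R$ is $\delta$-simple and that $\delta\neq0$. Then $\sum_iv_i\delta(w_i)=1$ for some $v_i,w_i\in R$. From $\delta(ab)=\delta(ba)$ we get $(\sigma(a)-a)\delta(b)=(\sigma(b)-b)\delta(a)$. Hence
\begin{equation}\label{c}
\sigma=\id_R+c\delta,\qquad\text{where }c=\sum_iv_i(\sigma(w_i)-w_i),
\end{equation}
and therefore
\begin{equation}\label{leibniz}
\delta(ab)=a\delta(b)+\delta(a)b+c\,\delta(a)\delta(b).
\end{equation}

\begin{prop}\label{normalform}
Suppose that $R$ is $\delta$-simple, that $\delta\neq0$ and that $c$ is nilpotent. Then there are $m\geq1$, a subring $A$ of $R$, a primitive $m$th root of unity $q\in A$ and a derivation $d$ of $A$ such that the following assertions hold:
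\begin{itemize}
\item[(a)] $c^m=0$, and $1,c,\ldots,c^{m-1}$ is a basis of $R$ over $A$;
\item[(b)] $\sigma(a)=a$ and $\delta(a)=d(a)c^{m-1}$ for $a\in A$, and $\delta(c)\in q-1+cR$;
\item[(c)] $A$ is $d$-simple and $\ker(\delta)=\ker(d)$.
\end{itemize}
\end{prop}

\begin{proof}
If $c=0$, take $m=1$, $A=R$ and $d=\delta$. Suppose that $c\neq0$. Let $\p$ be a minimal prime ideal of $R$, and let $q$ be the class of $1+\delta(c)$ in $R/\p$. Put
\[
I_i=\{a\in R\mid\delta^j(a)\in\p\text{ for }0\leq j<i\},
\]
and for $a\in I_i$ let $\ell_i(a)$ be the class of $\delta^i(a)$ in $R/\p$. Note that $c\in I_1=\p$ and $\ell_1(c)=q-1$.

We claim that, for $a\in I_i$ and $b\in I_j$,
\begin{equation}\label{qbinom}
ab\in I_{i+j}\qquad\text{and}\qquad\ell_{i+j}(ab)=\binom{i+j}{i}_{\!q}\ell_i(a)\ell_j(b).
\end{equation}
We use induction on $i+j$, the case $i+j=0$ being trivial. If $j=0<i$, then $ab\in\p$ and \eqref{leibniz} gives $\delta(ab)\in\delta(a)b+I_i$, because $\delta(a)\in I_{i-1}$ and, by induction, $\delta(a)c\in I_i$. Here we use that $I_i$ is an ideal, which follows from \eqref{leibniz} and the fact that $I_{i-1}$ is one. The claim follows in this case, and symmetrically if $i=0$. If $i,j\geq1$, then by induction $\sigma(a)=a+c\delta(a)\in I_i$ and $\ell_i(\sigma(a))=q^i\ell_i(a)$. The claim then follows from $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$ and the identity $\binom{i+j}{i}_q=q^i\binom{i+j-1}{i}_q+\binom{i+j-1}{i-1}_q$.

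The proper ideal $\bigcap_iI_i$ is $\delta$-invariant, hence zero. So each non-zero $a$ has an \emph{order}, the largest $i$ with $a\in I_i$. Since $R$ is not a domain, \eqref{qbinom} shows that some $q$-binomial coefficient vanishes. Thus $q$ is a primitive $m$th root of unity for some $m\geq2$. Then $\binom{m+j}{m}_q=1+\lfloor j/m\rfloor\neq0$ for all $j$, so an element of order $m$ would be a regular element lying in $\p$. This is impossible, since $\p$ is minimal. As $\delta$ lowers every positive order by exactly one, we conclude that $I_m=\{0\}$.

For $i<m$, the element $\ell_i(c^i)=\prod_{j=1}^i(q^j-1)$ is a unit of $R/\p$. Hence $\ell_i:I_i/I_{i+1}\to R/\p$ is bijective, and $c^i$ is a basis of $I_i/I_{i+1}$ over $R/\p$. In particular, $\p=cR$. Since $\ell_{i-1}\delta=\ell_i$, the map $\delta$ induces a bijection $\p\to R/I_{m-1}$. Therefore the subring $A=\delta^{-1}(I_{m-1})$ satisfies $R=A\oplus\p$, and we identify it with $R/\p$. This proves (a).

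Define $d$ by $\delta(a)=d(a)c^{m-1}$. By \eqref{c}, $\sigma$ fixes $A$, so $d$ is a derivation, and (b) holds. Clearly $\ker(\delta)\subseteq A$. If $I$ is a $d$-invariant ideal of $A$, then $IR$ is $\delta$-invariant and $IR\cap A=I$. This proves (c).
\end{proof}

In the situation of Proposition \ref{normalform}, $A$ is a domain of characteristic zero and $\ker(d)$ is a field which is algebraically closed in $A$. So condition (iii) of Theorem \ref{skew} holds if and only if $d\neq0$.

\subsection*{Proof of Theorem \ref{skew}}

Suppose that $S$ is simple, so that every non-zero $S$-module is faithful. A proper $\delta$-invariant ideal $I$ of $R$ annihilates the $S$-module $R/I$, so $I=\{0\}$. This proves (i). Also $\delta\neq0$, since $X$ does not annihilate $R$. If $c$ were not nilpotent, then, by \eqref{c}, $X\mapsto-c^{-1}$ would define a homomorphism from $S$ to the non-zero ring $R[c^{-1}]$ with $1+cX$ in its kernel. This proves (ii). If $d=0$ in Proposition \ref{normalform}, then $A$ is a field and the infinite-dimensional $A$-algebra $S$ embeds in $\operatorname{End}_A(R)$, which is absurd. This proves (iii).

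Conversely, suppose that (i), (ii) and (iii) hold. Then Proposition \ref{normalform} applies, with $d\neq0$. By Theorem \ref{criterion}, the ring $A[X;\id_A,d]$ is simple, so it acts faithfully on $A$. That is, the powers of $d$ are linearly independent over $A$.

We first show that $R$ is a faithful $S$-module. If not, then after left multiplication by a power of $c$ we find an element $c^{m-1}\sum_{i\leq j}a_iX^i$ which annihilates $R$, where $a_i\in A$ and $a_j\neq0$. Thus $\sum_ia_i\pi\delta^i=0$, where $\pi:R\to A$ is the projection with kernel $cR$. For $1\leq i<m$, the map $\delta$ is $A$-linear on $Ac^i$, and $\delta(c^i)\in(q^i-1)c^{i-1}+c^iR$. On $A$, it is given by $a\mapsto d(a)c^{m-1}$. Write $j=mh+l$, with $0\leq l<m$. It follows that $a\mapsto\pi\delta^j(ac^l)$ is a polynomial in $d$ of degree $h$ with invertible leading coefficient, whereas $a\mapsto\pi\delta^i(ac^l)$ has degree less than $h$ for $i<j$. This contradicts the independence of the powers of $d$.

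The element $1+cX$ acts on $R$ as $\sigma$. This map is $A$-linear and triangular, with diagonal entries $1,q,\ldots,q^{m-1}$. By the Cayley--Hamilton theorem $\sigma^m=\id_R$, so faithfulness gives $(1+cX)^m=1$.

Let $I$ be a non-zero ideal of $S$. Among its non-zero elements of least degree $j$, choose $f$ with leading coefficient $f_j$ in the highest possible power of $cR$. For $a\in R$, the coefficient of $X^j$ in $fa-af$ is $f_j(\sigma^j(a)-a)\in f_jcR$. Hence $fa=af$. So $f$ acts on $R$ as multiplication by an element of $R$, and faithfulness gives $f\in R$. Thus $I\cap R\neq\{0\}$. For $a\in I\cap R$, we have $\delta(a)(1+cX)=Xa-aX\in I$, and hence $\delta(a)\in I$. By (i), $I=S$. \hfill$\qed$

\subsection*{Proof of Theorem \ref{main}(b)}

If $S$ is simple, then Proposition \ref{normalform} applies and $R\cong A[Y]/(Y^m)$. Since $k\subseteq\ker(\delta)\subseteq A\cong R/cR$, the algebra $A$ is affine and $d$ is a non-zero $k$-derivation. By Theorem \ref{necessary}, $A$ satisfies (V1) and (V2).

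Conversely, let $R=A[Y]/(Y^m)$, and let $q\in A$ be a primitive $m$th root of unity. By Theorem \ref{main}(a), there is a non-zero $k$-derivation $d$ such that $A$ is $d$-simple. For $f\in A[Y]$, put
\[
\sigma(f)=f(qY),\qquad\delta(f)=\frac{f(qY)-f(Y)}{Y}+d(f(0))Y^{m-1}.
\]
Modulo $Y^m$, each of the two summands of $\delta$ is a well defined $\sigma$-derivation. Conditions (ii) and (iii) of Theorem \ref{skew} hold, since $\ker(\delta)=\ker(d)$.

Let $I$ be a non-zero $\delta$-invariant ideal of $R$, and put $\kappa=\prod_{i=1}^{m-1}(q^i-1)$, which is a unit. We have $\delta^m(aY^{m-1})=\kappa\,d(a)Y^{m-1}$. So the non-zero ideal $\{a\in A\mid aY^{m-1}\in I\}$ is $d$-invariant, and hence contains $1$. Then $\kappa=\delta^{m-1}(Y^{m-1})\in I$. Thus (i) holds, and $S$ is simple. \hfill$\qed$

\section{Non-associative Coefficients}\label{secnonassoc}

In this section, we prove Theorem \ref{main}(c), and we keep its notation. Recall that the center consists of the elements which commute and associate with all elements, and that every derivation preserves it. We use two classical facts about finite-dimensional non-associative algebras over a field of characteristic zero. Such an algebra is simple if it is $\delta$-simple for some derivation $\delta$ of the underlying ring \cite{block}. If it is simple and its center is the base field, then it stays simple under extension of scalars \cite[Chapter X]{jacobson}.

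\subsection*{Proof of Theorem \ref{main}(c)}

\subsubsection*{The ``if'' statement}
By Theorem \ref{main}(a), there is a non-zero $d\in\Der_k(A)$ such that $A$ is $d$-simple. We first extend $d$ to $R$.

Take $f\in A$ such that $R_f$ is free over $A_f$, of rank $l$, and fix a basis. The structure constants define a morphism $\mu$ from $\operatorname{Spec}A_f$ to the space of bilinear products on $k^l$. Since all fibres are isomorphic and $A$ is reduced, $\mu$ factors through a single $GL_l$-orbit. The tangent bundle of the orbit is a quotient of the trivial bundle with fibre $\mathfrak{gl}_l$, and $d(\mu)$ is a section of its pullback. Hence there is an $A_f$-linear endomorphism $g$ of $R_f$ with
\[
d(\mu)(v,w)=g(vw)-g(v)w-vg(w),\qquad v,w\in R_f .
\]
If $d_0$ denotes the coordinatewise action of $d$ on $R_f$, then $d_0(vw)-d_0(v)w-vd_0(w)=d(\mu)(v,w)$. So $d_0-g$ is a derivation of $R_f$ which extends $d$. After multiplication by a power of $f$, it preserves $R$. Thus the ideal $\{a\in A\mid ad\text{ extends to a derivation of }R\}$ lies in no maximal ideal, and $d$ extends to a derivation $\delta$ of $R$.

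Let $I$ be a proper $\delta$-invariant ideal of $R$. Then $I\cap A=\{0\}$, so $R/I$ is a faithful finitely generated $A$-module. By Nakayama's lemma, $I+\m R\neq R$ for every maximal ideal $\m$. Since $R/\m R$ is simple, $I\subseteq\bigcap_\m\m R=\{0\}$. So $R$ is $\delta$-simple. As $\delta$ is non-zero on the center, Theorem \ref{criterion} shows that $R[X;\id_R,\delta]$ is simple.

\subsubsection*{The ``only if'' statement}
By Theorem \ref{criterion}, $R$ is $\delta$-simple. Put $d=\delta|_A$. If $J$ is a proper $d$-invariant ideal of $A$, then $JR$ is $\delta$-invariant, and it is proper by Nakayama's lemma. So $A$ is $d$-simple. Since $A$ is not a field, $d\neq0$, and Theorem \ref{necessary} gives (V1) and (V2).

Let $\m$ be a maximal ideal of $A$. The Taylor map $A\to k[[t]]$ at $\m$ is injective, and it intertwines $d$ with $d/dt$. So $\delta\otimes1+1\otimes d/dt$ is a derivation of $R\otimes_Ak[[t]]$. A finitely generated $k[[t]]$-module with a connection is free and has a basis of horizontal elements. In our case, the horizontal elements form a subalgebra, which maps isomorphically onto $R/\m R$. Writing $K$ for the field of fractions of $A$, we obtain
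\begin{equation}\label{fibres}
(R\otimes_AK)\otimes_Kk((t))\cong(R/\m R)\otimes_kk((t)).
\end{equation}
Hence all fibres have the same dimension, and $R$ is projective. Any two fibres become isomorphic over a common extension field of $k$, so they are isomorphic over $k$ by the Nullstellensatz. Finally, $R\otimes_AK$ is $\delta$-simple and finite-dimensional over its center $K$. By the two facts recalled above, the left-hand side of \eqref{fibres} is simple, and therefore so is $R/\m R$. \hfill$\qed$

\section{Examples}\label{secexamples}

In this section, we apply the theorems to some familiar algebras.

\begin{exmp}
The real algebra $\mathbb R[Y_0,\ldots,Y_n]/(Y_0^2+\cdots+Y_n^2-1)$, where $n\geq1$, has a simple Ore extension over $\mathbb R$ if and only if $n$ is odd. Indeed, for even $n$, (V2) fails by the hairy ball theorem. For odd $n$, it holds for $\sum_i(Y_{2i}\,\partial/\partial Y_{2i+1}-Y_{2i+1}\,\partial/\partial Y_{2i})$.
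\end{exmp}

\begin{exmp}
Let $A$ be the coordinate ring of a smooth irreducible affine variety over $\C$ of dimension $n\geq1$. By Murthy's theorem \cite{murthy}, a projective $A$-module of rank $n$ has a free summand of rank one if and only if its $n$th Chern class vanishes in the Chow group of zero-cycles. Thus $A$ has a simple Ore extension over $\C$ if and only if
\[
c_n(\Omega_{A/\C})=0 .
\]
This holds for every smooth complete intersection in affine space, since $\Omega_{A/\C}$ is then stably free. It also holds for every uniruled variety, since the group of zero-cycles is then trivial. In these cases, Theorem \ref{main}(c) provides a simple differential polynomial ring over every Azumaya algebra, octonion algebra or Albert algebra with center $A$.
\end{exmp}

\begin{exmp}
Theorem \ref{generic} does not require the module generated by $\partial,e_1,\ldots,e_s$ to be closed under commutators. On $\C[t,Y_0,\ldots,Y_{m-1}]$, take
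\[
\partial=\frac{\partial}{\partial t}+\sum_{i=0}^{m-2}Y_{i+1}\frac{\partial}{\partial Y_i},\qquad e_1=\frac{\partial}{\partial Y_{m-1}} .
\]
These two derivations and their commutators generate all derivations, and $\delta(t)=1$. So $\delta=\partial+u_1e_1$ is simple when $u_1$ is as in Theorem \ref{generic}, with $k_0=\Q$ and $n=m+1$. Consequently, no local solution of $y^{(m)}=u_1(t,y,\ldots,y^{(m-1)})$ satisfies a non-trivial algebraic differential equation of order less than $m$ over $\C(t)$.
\end{exmp}

\end{document}
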